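# Irreversible Landau–Zener Dynamics in Billiards with Moving Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider independent quantum particles in a planar billiard whose walls perform slow cycles of duration $1/v$, drawn independently from a generic one-parameter family. Two main results are proved for the untruncated Schrödinger equation. First, the mean energy absorbed in a cycle is $c\sqrt v+O(v)$. The coefficient $c$ comes entirely from Landau–Zener transitions and is given exactly by boundary integrals. Second, on times of order $v^{-3/2}$ the mean occupations converge to the solution of a master equation, which for fermions describes a symmetric exclusion process on the levels. We also determine the limiting fluctuations between realizations. Neither random matrix statistics nor random phases are assumed: the degeneracies that cause the transitions are shown to force the loss of phase memory.

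## Introduction

A slowly deforming container filled with independent particles is the simplest model of one-body friction in nuclei and quantum dots. Hill and Wheeler [1] attributed this friction to Landau–Zener (L-Z) transitions. Wilkinson [2] treated the transitions as independent events and averaged them over random matrix statistics. For time-reversal invariant systems he predicted an energy diffusion constant proportional to $v^{3/2}$. Bulgac and coworkers [3] disputed the L-Z picture and stressed memory effects.

Sánchez, Vergini and Wisniacki [4] examined the question in the stadium. They computed the nonadiabatic couplings from an approximate boundary formula, found Lorentzian peaks between neighbouring levels, and inferred that L-Z transitions dominate. Later simulations with periodically oscillating walls showed departures from Wilkinson's constant, and an eventual saturation [5] of the kind caused by phase coherence [6]. For fermions, Lovas, Grabarits, Kormos and Zaránd [7] proposed an exclusion process in energy space, neglecting interference, and tested it numerically. Independent phases between crossings are still taken as an assumption in recent work [8].

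Rigorous L-Z formulas are known for one avoided crossing or a fixed number of them [9]. Surface hopping has been justified for molecular wave packets when the branches do not interfere [10]. For moving domains there are adiabatic and controllability theorems [11]. To our knowledge, an irreversible L-Z dynamics has not been derived from the Schrödinger equation of a billiard, where the same levels meet repeatedly and their amplitudes do interfere.

The purpose of this article is to give that derivation, for walls whose motion varies from cycle to cycle. For one particle we prove that the mean occupations satisfy, as $v\to0$,

$$
\frac{dp_n}{d\tau}=\Gamma_n(p_{n+1}-p_n)+\Gamma_{n-1}(p_{n-1}-p_n),\qquad \tau=v^{3/2}t .
$$

The rates $\Gamma_n$ are explicit and belong to the individual billiard.

Section I reduces the evolution to isolated groups of levels. Section II describes the degeneracies of a generic family of shapes. Section III treats one cycle and Section IV treats many cycles. The last section discusses the scope of the results.

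## I. The Method

This section reduces the evolution of an isolated group of levels to a finite system, with an error that is small in energy.

We take $\hbar=1$ and mass $1/2$. Let $\mathcal B$ be a bounded connected planar domain that is either smooth, or convex and piecewise smooth, like the desymmetrized stadium. A *drive* is a $C^\infty$ family of embeddings

$$X(s,\eta):\overline{\mathcal B}\to\mathbb R^2,\qquad (s,\eta)\in[0,1]^2,$$

such that $X-X_0$ vanishes to infinite order at $s=0$ and $s=1$. The rest shape $X_0(\mathcal B)$ is fixed and has a nondegenerate Dirichlet spectrum.

During a cycle $s=vt$ runs from 0 to 1 at fixed $\eta$. The label $\eta$ is uniformly distributed; any smooth positive density reduces to this case by relabelling. Averages are denoted by $\mathbb E$.

The levels are $E_1\le E_2\le\cdots$, with real eigenfunctions $\phi_n$. At the ends of a cycle these symbols refer to the rest shape. Constants may depend on the drive and on the finitely many levels considered, but not on $v$ or $\eta$.

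As in [11], put $\psi=|\det\nabla X|^{1/2}\,\Psi\circ X$. With a prime for $\partial_s$, the Schrödinger equation becomes

$$
iv\psi'=K\psi,\qquad K=H+vG,\qquad G=i\left(\mathbf b\cdot\nabla+\tfrac12\operatorname{div}\mathbf b\right), \tag{1.1}
$$

where $\mathbf b=(\nabla X)^{-1}X'$. The operator $H$ is real and unitarily equivalent to $-\Delta$ on the instantaneous shape.

For small $v$, $K$ is a smooth family of uniformly coercive Hermitian forms on $H^1_0(\mathcal B)$. Such a family generates a unitary propagator that preserves $H_0^1$ [12]. Since

$$\langle\psi,K\psi\rangle'=\langle\psi,K'\psi\rangle\le C\langle\psi,K\psi\rangle,$$

the propagator within a cycle is bounded on $H^1_0$ uniformly in $v$. We call $U(\eta)$ the propagator of a whole cycle.

Suppose that $d$ consecutive levels are separated from all others on a closed rectangle in $(s,\eta)$. Choose an orthonormal frame $e:\mathbb C^d\to H^1_0$ of the corresponding spectral subspace of $K$, smooth in $(s,\eta,v)$ and real at $v=0$. Let $h_v=e^\dagger Ke$, and let $c(s)$ solve

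$$
ivc'=(h_v-iv\,e^\dagger e')c=(h+vT)c . \tag{1.2}
$$

Here $h=h_0$ is real symmetric, and $T$ is smooth and Hermitian.

We use the standard adiabatic correction [13],

$$
f=\frac1{2\pi}\oint (K-z)^{-1}(1-ee^\dagger)\,e'\,(z-h_v)^{-1}dz ,
$$

where the contour surrounds the group. It is smooth with values in $H_0^1$, and taking residues gives $Kf-fh_v=i(1-ee^\dagger)e'$. Therefore

$$
(iv\partial_s-K)\big[(e+vf)c\big]=iv^2(f'-fe^\dagger e')c .
$$

By Duhamel's formula, the solution of (1.1) that starts at $ec$ satisfies

$$
\|\psi-ec\|_{H^1}\le Cv\,|c| . \tag{1.3}
$$

For $d=1$ we have $T=O(v)$, because $\langle\phi,G\phi\rangle=\langle\phi,\phi'\rangle=0$ for real normalized $\phi$. Hence, on a closed interval of cycles along which level $n$ is never degenerate,

$$
U\phi_n=\pm e^{-i\Theta_n(\eta)/v}\phi_n+O(v),\qquad \Theta_n=\int_0^1E_n(s,\eta)\,ds . \tag{1.4}
$$

The sign is constant on the interval and the error is measured in $H^1$.

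At a point where the $d$ levels coincide, the derivatives of $h$ are boundary integrals. Let $u_1,\dots,u_d$ be the normal derivatives of the eigenfunctions. Hadamard's formula [14] for a normal displacement $V$ of the wall is

$$
\partial h_{ab}=-\oint V\,u_au_b\,dl . \tag{1.5}
$$

For $d=2$ define $w=\frac12(h_{11}-h_{22})+ih_{12}$, so that the gap is $2|w|$. Let $V_s$ and $V_\eta$ be the normal components of $\partial_sX$ and $\partial_\eta X$. At the degeneracy,

$$
w_s=-\tfrac12\oint V_s\,(u_1+iu_2)^2\,dl,\qquad w_\eta=-\tfrac12\oint V_\eta\,(u_1+iu_2)^2\,dl . \tag{1.6}
$$

## II. Spectral Results

We now establish which degeneracies occur, and how they affect the couplings and the phases.

Following Berry and Wilkinson [15], a *diabolical point* is a triple $(n_j,s_j,\eta_j)$ at which $E_{n_j}=E_{n_j+1}$ is exactly double and $\operatorname{Im}(w_s^*w_\eta)\ne0$. We use the following property of a drive.

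**(G)** *Every degeneracy is a diabolical point, and the values $\eta_j$ are distinct and lie in $(0,1)$.*

Diabolical points of a given pair are isolated, so under (G) each pair has finitely many. Define

$$
\gamma_j=\frac{|w_s|^{3/2}}{|\operatorname{Im}(w_s^*w_\eta)|},\qquad \Gamma_n=\sum_{j:\,n_j=n}\gamma_j ,\qquad \Gamma_0=0. \tag{2.1}
$$

We show in three steps that (G) is generic. The first two extend the transversality arguments of [16]. The third uses Henry's idea of rapidly oscillating deformations [14].

**i) Rank.** Take $d\ge2$ orthonormal real eigenfunctions with a common eigenvalue. Let $\mathcal U$ be the span of their normal derivatives on a smooth arc of the wall. By unique continuation, no nontrivial combination of the $u_a$ vanishes on a subarc. Thus $u_1\mathcal U$ has dimension $d$.

This space cannot contain all the products $u_au_b$. If it did, $\mathcal U/u_1$ would be a finite-dimensional algebra on a subarc where $u_1\neq0$. The continuous function $u_2/u_1$ would then satisfy a polynomial equation and be constant there, which is impossible.

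The products therefore span at least $d+1$ dimensions. By (1.5), the map from $V$ to the traceless part of $\partial h$ has rank at least $d$.

**ii) Transversality.** Fix $N$ and consider only degeneracies $E_n=E_{n+1}$ with $n\le N$. They lie in a compact part of $0<s<1$. Add to $X$ the term

$$\chi(s)\sum_i(\alpha_i+s\beta_i)\mathbf F_i,$$

where $\chi$ is positive in $(0,1)$ and vanishes to infinite order at the ends. The rank bound is an open condition on the point and on the subspace of eigenfunctions, and these range over a compact set. Hence finitely many vector fields $\mathbf F_i$ realize it at all these degeneracies, for all small $(\alpha,\beta)$.

Multiplicity exactly $d$ is locally the vanishing of the traceless part of $h$. For fixed $(\alpha,\beta)$ we count independent conditions:

- A multiplicity $d\ge3$ imposes at least three conditions on $(s,\eta)$.
- A double level at $\eta=0$ or $1$ imposes two conditions on $s$.
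- Two double levels at $s\ne\tilde s$ with the same $\eta$ impose four conditions on $(s,\tilde s,\eta)$. They are independent because $\alpha+s\beta$ and $\alpha+\tilde s\beta$ can be varied separately.

By Sard's theorem, for almost every $(\alpha,\beta)$ none of these occurs, and every double level is a diabolical point.

**iii) Two pairs at one shape.** It remains to separate two double eigenvalues $E\ne\tilde E$ of the same shape. Tildes will refer to the second one. Suppose that every sufficiently small displacement of a smooth arc which keeps $w=0$ also keeps $\tilde w=0$.

Then $d\tilde h_{12}$ vanishes on $\ker dw$, and it is nonzero by step i). After rotating the first eigenbasis we have $\tilde u_1\tilde u_2=\lambda u_1u_2$ on the arc, with $\lambda>0$. The function $\tilde h_{12}-\lambda h_{12}$ has zero differential and vanishes on the manifold $w=0$. Its second variation must therefore vanish on $\ker dw$.

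Take a displacement $\varepsilon V$, with $V$ orthogonal to all $u_au_b$ and $\tilde u_a\tilde u_b$. Then $h=E+\varepsilon^2h^{(2)}+O(\varepsilon^3)$. Expanding the Dirichlet condition, the first and second corrections to the frame have boundary values

$$-Vu_b,\qquad V\Lambda_E(Vu_b)+\tfrac12\kappa V^2u_b .$$

Here $\kappa$ is the curvature and $\Lambda_E$ is the Dirichlet-to-Neumann map of $\Delta+E$. That map is defined on data orthogonal to $u_1,u_2$, up to multiples of $u_1,u_2$, which drop out below. Green's identity gives

$$
h^{(2)}_{12}=\oint Vu_1\,\Lambda_E(Vu_2)\,dl+\tfrac12\oint\kappa V^2u_1u_2\,dl .
$$

In arc length, $\Lambda_E$ has the local symbol $|\omega|-E/(2|\omega|)+O(\omega^{-2})$ [17]. Choose $V=\chi_0(l)\cos\omega l$, where $\chi_0$ is a smooth bump on which $u_1u_2\neq0$. The orthogonality conditions can be met by a correction smaller than any power of $1/\omega$. The terms of order $\omega$ and the curvature terms cancel, leaving

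$$
\tilde h^{(2)}_{12}-\lambda h^{(2)}_{12}=\frac{\lambda(E-\tilde E)}{4\omega}\oint\chi_0^2u_1u_2\,dl+O(\omega^{-2}) .
$$

This is nonzero for large $\omega$, a contradiction.

An arbitrarily small change of the drive therefore keeps one diabolical point in place and moves the other. Finitely many such changes, followed by step ii), give (G) for $n\le N$. That property is also open, by compactness and the implicit function theorem. Baire's theorem now yields the conclusion.

**Proposition 1.** *The drives satisfying (G) form a residual, hence dense, set in the $C^\infty$ topology.*

Dilations do not affect (G), so the area may be kept constant.

The ground state is always simple, so $\Gamma_1=0$. All other rates can be positive. In the rectangle with squared aspect ratio $(n^2-1)/3$, the modes $(n,1)$ and $(1,2)$ give an exactly double level $E_n=E_{n+1}$. By step i), two suitable deformations make it a diabolical point. Thus for every $N$ an open set of drives has $\Gamma_2,\dots,\Gamma_N>0$. These points survive if the walls are bent slightly inwards to form a dispersing billiard.

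We next look near one diabolical point. The Malgrange preparation theorem [18] states that a smooth complex function with $w=0$ and $w_s\ne0$ at a point factors nearby as

$$
w=\rho\,e^{i\alpha}\,(x+i\mu),\qquad x=s-s_0(\eta),\quad \mu=\mu(\eta), \tag{2.2}
$$

with $\rho>0$ and with $\rho,\alpha,s_0,\mu$ smooth and real. At the point itself, $\rho=|w_s|$ and $d\mu/d\eta=\operatorname{Im}(w_\eta/w_s)\neq0$. Writing $\rho_0=\rho|_{x=0}$, we get

$$
\rho_0\mu^2=(\eta-\eta_j)^2/\gamma_j^2+O(|\eta-\eta_j|^3). \tag{2.3}
$$

Fix a small $\delta$, and then a small closed interval $I_j$ centred at $\eta_j$ on which $|s_0-s_j|\le\delta/4$. By (G) we may assume, for $\eta\in I_j$, that the pair is isolated and (2.2) holds when $|s-s_j|\le\delta$, and that both levels are simple when $|s-s_j|\ge\delta$.

A smooth real rotation of the frame removes $\alpha$ and changes only $T$. The traceless part of $h$ is then $\rho(x\sigma_z+\mu\sigma_x)$. For $\mu\ne0$ we diagonalize it with $e^{-i\theta\sigma_y/2}$, where $\theta=\arg(x+i\mu)$. Up to a common phase, (1.2) becomes

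$$
ia'=\Big(\frac{\rho g}{v}\sigma_z+L\sigma_y+\tilde T\Big)a,\qquad g=\sqrt{x^2+\mu^2},\qquad L=\frac{\mu}{2g^2}, \tag{2.4}
$$

with $|\tilde T|\le C$ and $|\tilde T'|\le C(1+|L|)$. The coupling is thus an exact Lorentzian plus a background bounded uniformly in the gap. This is the structure observed numerically in [4].

The same normal form controls the relative phase $\Theta=\Theta_{n_j+1}-\Theta_{n_j}$. With $\mu$ as coordinate on $I_j$, it equals a smooth function plus $2\int_{-\delta/2}^{\delta/2}\rho g\,dx$. Hence

$$
\begin{aligned}
\Theta(\mu)+\Theta(-\mu)-2\Theta(0)&=4\int_{-\delta/2}^{\delta/2}\rho|_{\mu=0}\,(g-|x|)\,dx+O(\mu^2)\\
&=4|w_s|\,\mu^2\ln\frac1{|\mu|}+O(\mu^2).
\end{aligned}\tag{2.5}
$$

So $\Theta$ is not constant. It is continuous on $I_j$ and smooth away from $\eta_j$, which gives the following statement.

**Proposition 2.** *If (G) holds and $\Gamma_n>0$, there is a closed interval $I$ of positive length on which levels $n$ and $n+1$ are simple for all $s$, and $\partial_\eta(\Theta_{n+1}-\Theta_n)\ne0$.*

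This will replace the random phase hypothesis.

## III. Landau–Zener Behavior

To average over cycles we need an L-Z formula whose error is uniform in the gap. We obtain it by comparing (2.4) with Zener's model,

$$
i\frac{da_0}{d\tilde x}=\Big(\frac{\rho_0\,g(\tilde x)}{v}\sigma_z+L(\tilde x)\sigma_y\Big)a_0 . \tag{3.1}
$$

On the whole line, its transition amplitude has modulus $\exp(-\pi\rho_0\mu^2/2v)$ [19].

First we match the dynamical phases by a Liouville change of variable,

$$\rho_0\int_0^{\tilde x}g=\int_0^x\rho g .$$

The primitive of $g$ is odd, and convex on the positive axis, while $\rho/\rho_0=1+O(x)$. Hence $\tilde x/x=1+O(x)$, uniformly in $\mu$. It follows that

$$
\tilde x'=\frac{\rho\,g(x)}{\rho_0\,g(\tilde x)}=1+O(x),\qquad \frac{\tilde x''}{\tilde x'}=\frac{\rho'}\rho+\frac{x}{g(x)^2}-\frac{\tilde x'\tilde x}{g(\tilde x)^2}=O(1).
$$

In the variable $x$, the model (3.1) has diagonal part $\rho g\sigma_z/v$ and coupling $qL(x)\sigma_y$. Here $q=(\rho_0/\rho)^2\tilde x'^3$, so $q=1+O(x)$ and $q'=O(1)$.

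Next we remove the diagonal part of $\tilde T$. Put $a=e^{-iB}b$ with $B=\int_0^x\tilde T_{\rm diag}$. The two equations become

$$
ia_0'=(\Omega\sigma_z/v+M)a_0,\qquad ib'=(\Omega\sigma_z/v+M+R)b, \tag{3.2}
$$

where $\Omega=\rho g$, $M=qL\sigma_y$, and

$$
R=L\,(e^{iB}\sigma_ye^{-iB}-q\sigma_y)+e^{iB}\tilde T_{\rm off}\,e^{-iB}.
$$

The matrix $R$ is off-diagonal. Since $|xL|\le1/4$, $|xL'|\le2|L|$ and $\int|L|\le\pi/2$, the quantities $\sup|R|$, $\int|R'|$ and $\int|M|$ are bounded uniformly in $\mu$.

Take unitary matrix solutions of (3.2), and set $Y=\sigma_zR/2\Omega$. Then $[\Omega\sigma_z,Y]=R$, and differentiation gives

$$
(a_0^\dagger b)'=-ia_0^\dagger Rb,\qquad \big(a_0^\dagger(1+vY)b\big)'=v\,a_0^\dagger\big(Y'+i[M,Y]-iYR\big)b .
$$

By the second identity, the change of $a_0^\dagger b$ over any interval is at most

$$
v\Big(2\sup|Y|+\int|Y'|+\int(2|M|+|R|)\,|Y|\Big). \tag{3.3}
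$$

On an interval where $g\ge g_*$ this is at most $Cv/g_*$.

If $|\mu|\ge\sqrt v$, apply this bound to the whole passage. Otherwise apply it for $|x|\ge\sqrt v$, and use the first identity for $|x|\le\sqrt v$. In both cases the two propagators differ by at most $Cv/(|\mu|+\sqrt v)$.

Extending (3.1) to the whole line costs only diagonal phases and an error $O(v)$. This follows from (3.3) with $M=0$, $R=L\sigma_y$ and $\Omega=\rho_0g$. Finally, replacing $\rho_0\mu^2$ by its leading term in (2.3) changes the amplitude by at most $C|\mu|^3v^{-1}e^{-\mu^2/Cv}$, which is within the same error.

We join this passage to the two adiabatic parts of the cycle by (1.3). For $\eta\in I_j$, the operator $U$ acts on the span of $\phi_{n_j},\phi_{n_j+1}$ as a unitary $2\times2$ matrix $S$, up to $O(v)$ in $H^1$. For $\eta\neq\eta_j$, the probability $P=|S_{12}|^2$ satisfies

$$
\Big|\sqrt P-e^{-\pi y^2/2}\Big|\le\frac{C\sqrt v}{1+|y|},\qquad y=\frac{\eta-\eta_j}{\gamma_j\sqrt v}. \tag{3.4}
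$$

In particular $\int_{I_j}|P-e^{-\pi y^2}|\,d\eta=O(v)$. For every polynomial $Q$ with $Q(0)=0$ we obtain

$$
\int_{I_j}Q(P)\,d\eta=\gamma_j\sqrt v\int_{-\infty}^{\infty}Q(e^{-\pi y^2})\,dy+O(v),\qquad \int_{I_j}\sqrt P\,d\eta=O(\sqrt v). \tag{3.5}
$$

For a given level, choose disjoint intervals $I_j$ for the points that involve it, and use (1.4) outside them. Because the remainders are small in $H^1$, they are also small in energy. With $U_{n'n}=\langle\phi_{n'},U\phi_n\rangle$, we have proved the first main result.

**Theorem 1.** *For a drive satisfying (G) and every $n$,*

$$
\mathbb E|U_{n+1,n}|^2=\Gamma_n\sqrt v+O(v),\qquad \sup_\eta\sum_{|n'-n|\ge2}E_{n'}|U_{n'n}|^2=O(v^2).
$$

*The first formula also holds for $U_{n,n+1}$. A particle starting in level $n$ gains in one cycle the mean energy*

$$
\sqrt v\,\big[\Gamma_n(E_{n+1}-E_n)-\Gamma_{n-1}(E_n-E_{n-1})\big]+O(v).
$$

*For $A$ fermions in their ground state the sum telescopes to $\sqrt v\,\Gamma_A(E_{A+1}-E_A)+O(v)$.*

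## IV. Loss of Memory

Theorem 1 does not by itself imply a master equation, because each transition leaves a coherent superposition on which later transitions act. We now control these coherences for independent labels $\eta_1,\eta_2,\dots$. No measurement is made between cycles.

Consider a fixed number $A$ of noninteracting spinless fermions or bosons. Let $|\nu\rangle$ be the state with occupation numbers $\nu=(\nu_1,\nu_2,\dots)$, and let $\Pi_\nu=|\nu\rangle\langle\nu|$. A hat denotes the $A$-particle unitary induced by a one-particle unitary.

Let $p_\nu(m)$ be the mean probability of $\nu$ after $m$ cycles. By independence, it is the initial expectation of $\Phi^m(\Pi_\nu)$, where

$$\Phi(\mathcal O)=\mathbb E\,[\hat U^\dagger\mathcal O\hat U].$$

The map $\Phi$ does not increase the operator norm. All operator errors below are in that norm.

Let $S_n(P)$ be the real rotation of $\phi_n,\phi_{n+1}$ through an angle whose squared sine is $P$. Define

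$$
Q^n_{\nu\nu'}(P)=|\langle\nu'|\hat S_n(P)|\nu\rangle|^2,\qquad W_{\nu\nu'}=\sum_n\Gamma_n\int_{-\infty}^\infty Q^n_{\nu\nu'}(e^{-\pi y^2})\,dy\quad(\nu'\ne\nu). \tag{4.1}
$$

Each $Q^n_{\nu\nu'}$ is a polynomial in $P$, symmetric in $\nu,\nu'$, and it vanishes at $P=0$ when $\nu'\ne\nu$. For each $\nu$ only finitely many $W_{\nu\nu'}$ are nonzero. We write $(\mathcal Lp)_\nu=\sum_{\nu'\neq\nu}W_{\nu\nu'}(p_{\nu'}-p_\nu)$.

Fix $\nu$, and choose disjoint intervals $I_j$ for the points that involve its occupied levels. By unitarity, the approximations of $U$ found above give the corresponding approximations of $U^\dagger$. Up to a phase and an error $O(v)$, the vector $\hat U^\dagger|\nu\rangle$ equals $\hat S^\dagger|\nu\rangle$ inside these intervals and $|\nu\rangle$ outside them. Moreover, $S$ differs from $S_{n_j}(P)$ only by diagonal phases on both sides. Equation (3.5) then gives

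$$
\Phi(\Pi_\nu)=\Pi_\nu+\sqrt v\,(\mathcal L\Pi)_\nu+\sum_\alpha c_\alpha\mathcal O_\alpha+O(v),\qquad c_\alpha=O(\sqrt v). \tag{4.2}
$$

The sum runs over a fixed finite set of coherences $\mathcal O_\alpha=|\nu'\rangle\langle\nu''|$. In each of them, $\nu'$ is obtained from $\nu''$ by a net transfer of $k\ne0$ particles from $n$ to $n+1$, for some $n$ with $\Gamma_n>0$. The bound on $c_\alpha$ holds because at least one of $\nu',\nu''$ differs from $\nu$, so one amplitude is $O(\sqrt P)$.

This bound is of the same order as the transition term, so we must show that the coherences do not accumulate. Let $\zeta_n$ be the phase factor of $U_{nn}$, with $\zeta_n=1$ if $U_{nn}=0$. Then

$$\|U^\dagger\phi_n-\zeta_n^*\phi_n\|^2\le2(1-|U_{nn}|^2),$$

and (1.4) and (3.5) give $\mathbb E\|U^\dagger\phi_n-\zeta_n^*\phi_n\|=O(\sqrt v)$. Applying this to each occupied level,

$$
\Phi(\mathcal O_\alpha)=\lambda_\alpha\mathcal O_\alpha+O(\sqrt v),\qquad \lambda_\alpha=\mathbb E\,(\zeta_{n+1}^*\zeta_n)^k . \tag{4.3}
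$$

On the interval $I$ of Proposition 2, the integrand is $\pm e^{ik(\Theta_{n+1}-\Theta_n)/v}+O(v)$ by (1.4). The phase has no stationary point there, so its integral over $I$ is $O(v)$. Elsewhere the integrand has modulus one. Therefore

$$
|\lambda_\alpha|\le1-|I|+O(v). \tag{4.4}
$$

We can now use a corrected observable, as in the perturbed test function method [20]. Set

$$Z=\sum_\alpha \frac{c_\alpha}{1-\lambda_\alpha}\,\mathcal O_\alpha .$$

By (4.4), $Z=O(\sqrt v)$. Equations (4.2) and (4.3) give

$$
\Phi(\Pi_\nu+Z)=\Pi_\nu+Z+\sqrt v\,(\mathcal L\Pi)_\nu+O(v).
$$

Apply $\Phi^l$ and sum over $l<m$. For any initial state,

$$
p_\nu(m)=p_\nu(0)+\sqrt v\sum_{l<m}(\mathcal Lp(l))_\nu+O(\sqrt v+mv). \tag{4.5}
$$

Put $m=\lfloor\tau/\sqrt v\rfloor$. For bounded $\tau$, equation (4.5) shows that each $p_\nu$ is within $O(\sqrt v)$ of a function whose Lipschitz constant is independent of $v$. By the Arzelà–Ascoli theorem and a diagonal argument, every sequence $v\to0$ has a subsequence along which all $p_\nu$ converge locally uniformly. The limit solves $dp/d\tau=\mathcal Lp$, with $p_\nu\geq0$ and $\sum_\nu p_\nu\le1$.

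There is only one such solution with given initial values. Let $r_\nu$ be the Laplace transform, at $z>0$, of the difference of two of them. Then $r$ is summable and $zr=\mathcal Lr$. If $r\ne0$, then $r$ or $-r$ attains a positive maximum. At that configuration the left side is positive and the right side is not. Hence $r=0$ for every $z>0$, and the second main result follows.

**Theorem 2.** *Let the drive satisfy (G). For every $A$ and every fixed initial state, $p_\nu(\lfloor\tau/\sqrt v\rfloor)$ converges as $v\to0$, uniformly for bounded $\tau$, to the unique nonnegative solution of*

$$
\frac{dp_\nu}{d\tau}=\sum_{\nu'\neq\nu}W_{\nu\nu'}(p_{\nu'}-p_\nu),\qquad \sum_\nu p_\nu\le1, \tag{4.6}
$$

*with the initial occupation probabilities.*

For fermions, $Q^n_{\nu\nu'}=P$ when one particle moves between levels $n$ and $n+1$, and the other off-diagonal terms vanish. Equation (4.6) is then the symmetric exclusion process with bond rates $\Gamma_n$. For $A=1$ it is the equation given in the Introduction.

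If a finite run of levels is linked by positive rates and bounded by zero rates, the one-particle equations close on that run. Gronwall's inequality applied to (4.5) then gives an error $O(\sqrt v)$ for bounded $\tau$. The limiting occupations of the run relax to a common value.

Interference still shows in individual realizations. Take one particle in a pure state $\psi$, and let $\xi_n=|\langle\phi_n,\psi\rangle|^2$ be its random occupations after $\lfloor\tau/\sqrt v\rfloor$ cycles. For $A$ bosons that all share the state $\psi$, the probability of $\nu$ is

$$F_\nu(\xi)=A!\prod_n\frac{\xi_n^{\nu_n}}{\nu_n!}.$$

Theorem 2 for bosons therefore gives the convergence of all joint moments of the $\xi_n$, a device analogous to the duality of [21]. Since $0\le\xi_n\le1$, the moments determine the law.

To identify the moment equations, let $\xi^{n,P,\varphi}$ be obtained from $\xi$ by the replacement

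$$
\xi_n\to(1-P)\xi_n+P\xi_{n+1}+2\sqrt{P(1-P)\xi_n\xi_{n+1}}\,\cos\varphi ,
$$

with $\xi_n+\xi_{n+1}$ and all other components unchanged. This is the effect of $S_n(P)$ on amplitudes with relative phase $\varphi$. Averaging over $\varphi$ removes the cross terms between configurations, so the average of $F_\nu(\xi^{n,P,\varphi})$ is $\sum_{\nu'}Q^n_{\nu\nu'}(P)F_{\nu'}(\xi)$. Comparison with (4.1) completes the description.

**Theorem 3.** *Under (G), for each $\tau$ the occupations $(\xi_n)$ converge jointly in distribution as $v\to0$. For every polynomial $F$ in finitely many of them, the limit satisfies*

$$
\frac{d}{d\tau}\mathbb EF(\xi)=\sum_n\Gamma_n\int_{-\infty}^\infty dy\int_0^{2\pi}\frac{d\varphi}{2\pi}\;\mathbb E\big[F(\xi^{n,P,\varphi})-F(\xi)\big],\qquad P=e^{-\pi y^2}.
$$

*These equations, the initial state and the bound $\sum_n\xi_n\le1$ determine the limit.*

For example, a particle starting in level $n$ has, in the limit,

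$$\mathbb E\,\xi_{n+1}^k=\frac{\Gamma_n\tau}{\sqrt k}+O(\tau^2).$$

When $\Gamma_n>0$, the occupations therefore keep fluctuating as $v\to0$. Their short-time moment ratios $1/\sqrt k$ are the same for every billiard.

## V. Final Remarks

For the drives considered here, the conclusion drawn numerically in [4] is now a theorem with an explicit coefficient. The three objections discussed there have the following answers.

i) The L-Z parameters are fixed by the two boundary integrals (1.6).

ii) The finite duration of a passage and the presence of all other levels together change the mean transition probability by $O(v)$, against a leading term of order $\sqrt v$.

iii) Three-level encounters do not contribute at leading order. Transitions beyond nearest neighbours carry an energy $O(v^2)$ per cycle.

The exponent $3/2$ was predicted in [2], and the exclusion process was proposed in [7]. The contribution of this article is their derivation from the billiard dynamics, together with the exact level-dependent rates and the law of the fluctuations. The decisive step is (2.5): whenever two levels can exchange probability at leading order, their relative phase must vary from cycle to cycle. Quantum memory then disappears from the mean occupations, although interference remains in the fluctuations.

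The results have three limitations. First, the cycles are independent. Some variation between them is necessary, since by (1.4) a periodically repeated cycle that avoids the degeneracies changes no occupation on the time scale $v^{-3/2}$. Second, the limit $v\to0$ is taken at fixed level index. We do not determine the semiclassical growth of $\Gamma_n$, the density of avoided crossings, or whether the rates of a chaotic billiard average to Wilkinson's constant. Third, Theorem 2 concerns probabilities. It does not assert convergence of the mean energy at long times, and it does not exclude escape to infinite energy if the rates grow very fast.
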